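# Whirly groups all of whose amenable subgroups are cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Höll and Schneider recently answered a question of Pestov by finding non-amenable closed subgroups of $\operatorname{Aut}(\Omega,\mu)$ whose near-action is whirly. Their groups inherit whirliness from a dense union of extremely amenable subgroups. We construct a closed subgroup with whirly near-action in which every amenable subgroup is discrete and cyclic, and every finitely generated subgroup is discrete and free. This group acts freely on a compact metrizable space. Nevertheless, all its ergodic nonsingular near-actions are whirly, and all its nonsingular Borel actions are trivial almost everywhere. We also embed every countable group in a whirly Polish group all of whose amenable subgroups are discrete.

## 1. Introduction

### Definitions

Let $(\Omega,\mu)$ be a standard probability space, and give $\operatorname{Aut}(\Omega,\mu)$ the weak topology. A *near-action* of a Polish group $K$ is a continuous homomorphism $K\to\operatorname{Aut}(\Omega,\mu)$. More generally, a *nonsingular near-action* is a homomorphism into the group of measure-class-preserving transformations modulo null sets whose Koopman representation is strongly continuous. Either is *whirly* if, for all sets $A,B$ of positive measure, every identity neighbourhood contains some $g$ with $\mu(A\cap gB)>0$.

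A *flow* is a continuous action on a non-empty compact Hausdorff space. A topological group is called

- *amenable* if every flow has an invariant regular probability measure;
- *extremely amenable* if every flow has a fixed point;
- *whirly* if every invariant regular probability measure on a flow is supported on the fixed points;
- *inert* [S] if each of its elements has a fixed point in every flow.

Subgroups carry the subspace topology and need not be closed. We call a Polish group $K$ *strongly whirly* if it has all three of the following properties.

- **(W1)** Every ergodic nonsingular near-action of $K$ is whirly.
- **(W2)** $K$ is whirly.
- **(W3)** For every Borel action of $K$ on a standard Borel space, every quasi-invariant $\sigma$-finite measure is concentrated on the fixed points.

### Previous results

Glasner, Tsirelson and Weiss [GTW, GW] proved that Lévy groups are whirly. Pestov [P] found closed subgroups of $\operatorname{Aut}(\Omega,\mu)$ with whirly near-action that are amenable but not Lévy. He asked whether amenability is necessary.

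Höll and Schneider [HS, Theorem 1.4 and Corollary 1.5] showed that it is not. They proved that $L^0$ groups over diffuse measures, unitary groups of $\mathrm{II}_1$ factors, and full groups of countable measure-preserving equivalence relations on non-atomic spaces are whirly and inert. Whirliness of these $L^0$ groups had been noted by Schneider and Solecki [SS].

Avraham-Re'em and Peterzil [AP] proved (W3) for *locally Wasserstein* groups. These are the Polish groups topologically generated by continuous images of Lévy groups of a special kind, and they include non-amenable full groups.

All these groups are topologically generated by extremely amenable subgroups, and the conclusions are inherited from those subgroups. This leaves open whether a closed subgroup of $\operatorname{Aut}(\Omega,\mu)$ with whirly near-action must contain an amenable subgroup with whirly near-action, or at least a non-discrete amenable subgroup. We show that it need not.

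### New results

In the following theorems, $(\Omega,\mu)$ is a non-atomic standard probability space.

**Theorem A.** *There is a closed subgroup $H\le\operatorname{Aut}(\Omega,\mu)$ whose near-action is whirly and such that:*

1. *$H$ is strongly whirly;*
2. *every non-trivial amenable subgroup of $H$ is discrete and infinite cyclic;*
3. *every finitely generated subgroup of $H$ is discrete and free;*
4. *$H$ acts continuously and freely on a non-empty compact metrizable space.*

Cyclic subgroups are always amenable, so by (2) the only amenable subgroups of $H$ are the unavoidable ones. By (4), no non-trivial subgroup of $H$ is inert. In particular, whirliness does not imply inertness, even for closed subgroups of $\operatorname{Aut}(\Omega,\mu)$.

Inertness does not require large amenable subgroups either.

**Theorem B.** *There is a closed subgroup $G\le\operatorname{Aut}(\Omega,\mu)$ with whirly near-action that satisfies (1)–(3) of Theorem A, is inert and contractible, and has a compatible bi-invariant metric.*

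**Theorem C.** *For every countable group $\Lambda$ there is a strongly whirly, inert, closed subgroup $K_\Lambda\le\operatorname{Aut}(\Omega,\mu)$ with whirly near-action that contains a discrete copy of $\Lambda$ and has the following property. Every amenable subgroup of $K_\Lambda$ is discrete, and is isomorphic to $\mathbb Z$, to the infinite dihedral group $D_\infty$, or to a subgroup of $\Lambda$.*

*In particular, there are continuum many pairwise non-isomorphic closed subgroups of $\operatorname{Aut}(\Omega,\mu)$ with whirly near-action all of whose amenable subgroups are discrete and cyclic.*

The groups are explicit. An element of $G$ assigns to almost every finite set $S\subset[0,1)$ an element of the free group on $S$, compatibly with deleting letters. This is a measurable version of Higman's unrestricted free product [Hi]. The group $H$ is a subgroup of $G$ with a finer Polish topology, defined by integrated syllable lengths.

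Section 2 gives a criterion for strong whirliness, and Section 3 controls subgroups. Sections 4–6 construct the three kinds of groups. Section 7 embeds them in $\operatorname{Aut}(\Omega,\mu)$.

## 2. A criterion for strong whirliness

A *length function* on a group is a non-negative function satisfying $|1|=0$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Let $\Gamma$ be a countable group with a length function. Write $\mathbf 1=(1,\dots,1)\in\mathbb Z^N$.

**Definition 2.1.** Let $c>0$. An element $g\in\Gamma$ *has $c$-cubes* if, for infinitely many $N$, there is a map $y\colon\mathbb Z^N\to\Gamma$ such that

- **(C1)** $|y(k)y(k')^{-1}|\le c/N$ whenever $k$ and $k'$ differ in only one coordinate, by any amount;
- **(C2)** $|g\,y(k)\,y(k+\mathbf 1)^{-1}|\le c/N$ for all $k$.

The map $y$ need not be a homomorphism. This allows us to use concentration of measure without having amenable subgroups.

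Let $\Gamma$ act measurably on a measurable space $Z$. We call $\psi\colon Z\to[0,1]$ *$L$-Lipschitz* if it is measurable and $|\psi(uz)-\psi(z)|\le L|u|$ for all $u\in\Gamma$ and $z\in Z$. For a probability measure $m$ on $Z$, put
$$\eta(m)=\lim_{\delta\downarrow0}\ \sup_{|u|\le\delta}\|u_*m-m\|,$$
where $\|\cdot\|$ is the total variation norm, dual to the supremum norm.

Part (i) of the next lemma uses averaging over boxes, as in [P]. The idea in (ii), of playing total variation against a bounded sum of increments, comes from [AP].

**Lemma 2.2.** *Suppose that $g$ has $c$-cubes and that $\psi$ is $L$-Lipschitz.*

*(i) If $y$ satisfies (C1) and (C2), and $k$ is uniformly distributed on $\{1,\dots,N^2\}^N$, then for every $z\in Z$,*
$$\mathbb E\,|\psi(g\,y(k)z)-\psi(y(k)z)|\le(1+3cL)/\sqrt N.$$

*(ii) For every probability measure $m$ on $Z$,*
$$\int|\psi(gz)-\psi(z)|\,dm(z)\le cL\,\eta(m).$$

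*Proof.* Fix $z$ and consider $\psi(y(k+\mathbf 1)z)-\psi(y(k)z)$ as a function of $k$. Its mean has absolute value at most $1/N$, because the box and its translate by $\mathbf 1$ share a proportion at least $1-1/N$ of their points. By (C1), changing one coordinate of $k$ changes this function by at most $2cL/N$. By the Efron–Stein inequality, its variance is therefore at most $N(2cL/N)^2$. Denoting its absolute value by $\Phi(k,z)$, we obtain
$$\mathbb E\,\Phi(k,z)\le 1/N+2cL/\sqrt N.\tag{2.1}$$
By (C2),
$$|\psi(g\,y(k)z)-\psi(y(k)z)|\le\Phi(k,z)+cL/N.\tag{2.2}$$
This proves (i).

For (ii), put $m_k=(y(k)^{-1})_*m$. By (2.2),
$$\int|\psi(gz)-\psi(z)|\,dm\le\mathbb E\int\Phi(k,z)\,dm_k(z)+cL/N.\tag{2.3}$$
Let $k'$ be an independent copy of $k$, and set
$$k^{(i)}=(k'_1,\dots,k'_i,k_{i+1},\dots,k_N),\qquad \Theta_i(z)=\Phi(k^{(i-1)},z)-\Phi(k^{(i)},z).$$
Then $|\Theta_i|\le2cL/N$, and
$$\mathbb E\int\Phi(k,\cdot)\,dm_k=\mathbb E\int\Phi(k',\cdot)\,dm_k+\sum_{i=1}^N\mathbb E\int\Theta_i\,dm_k.$$
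By independence and (2.1), the first term on the right is at most $1/N+2cL/\sqrt N$.

Let $k[i]$ be $k$ with $k_i$ replaced by $k_i'$. Exchanging $k_i$ and $k_i'$ preserves the law of $(k,k')$, changes the sign of $\Theta_i$, and replaces $m_k$ by $m_{k[i]}$. Hence, by (C1),
$$\mathbb E\int\Theta_i\,dm_k=\frac12\,\mathbb E\int\Theta_i\,d(m_k-m_{k[i]})\le\frac{cL}{N}\sup_{|u|\le c/N}\|u_*m-m\|.$$
Sum over $i$, substitute into (2.3), and let $N\to\infty$. ∎

Now let $K$ be a Polish group with a countable dense subgroup $\Gamma$. Let $|\cdot|_0\le|\cdot|_1\le\cdots$ be length functions on $K$ whose balls $\{g:|g|_n<\delta\}$ form a neighbourhood base at $1$. Write $\eta_n$ for the quantity $\eta$ associated with $(\Gamma,|\cdot|_n)$.

**Lemma 2.3.** *The group $K$ is strongly whirly if the following condition holds.*

**(L)** *Whenever $\Gamma$ acts nonsingularly on a probability space $(Z,m)$ with $\eta_n(m)\to0$, every $\psi\colon Z\to[0,1]$ that is Lipschitz for some $|\cdot|_n$ satisfies $\psi\circ\gamma=\psi$ almost everywhere, for all $\gamma\in\Gamma$.*

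*Proof.* **(W1).** Take an ergodic nonsingular near-action on $(Z,m)$, with Koopman representation $\pi$. Since $\|u_*m-m\|\le2\|\pi(u)1-1\|_2$, we have $\eta_n(m)\to0$. After discarding a null set, the countable group $\Gamma$ acts pointwise. It acts ergodically because it is dense.

Given $A$ with $m(A)>0$, an index $n$ and $\delta>0$, put
$$\psi(z)=\min\bigl(1,\ \inf\{|u|_n/\delta: u\in\Gamma,\ uz\in A\}\bigr).$$
This function is $(1/\delta)$-Lipschitz and vanishes on $A$. By (L) and ergodicity, it vanishes almost everywhere. So the countably many sets $u^{-1}A$ with $u\in\Gamma$ and $|u|_n<\delta$ cover almost all of $Z$. Thus the near-action is whirly.

**(W2).** Let $Z$ be a flow, let $\varphi\colon Z\to[0,1]$ be continuous, and let $\varepsilon>0$. Choose $n$ and $\delta$ such that $\sup_z|\varphi(uz)-\varphi(z)|\le\varepsilon$ whenever $|u|_n<\delta$. Then
$$\psi(z)=\inf_{u\in\Gamma}\bigl(\varphi(uz)+|u|_n/\delta\bigr)\tag{2.4}$$
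is Borel and $(1/\delta)$-Lipschitz, and $0\le\psi\le\varphi\le\psi+\varepsilon$.

Let $m$ be a quasi-invariant regular probability measure on $Z$ with $\eta_n(m)\to0$. Applying (L) and letting $\varepsilon\to0$ gives $\varphi\circ\gamma=\varphi$ almost everywhere, and hence on the support of $m$. As $\varphi$ is arbitrary, the support is fixed pointwise by $\Gamma$, and therefore by $K$. This applies in particular to invariant measures, for which $\eta_n(m)=0$.

**(W3).** Every standard Borel $K$-space admits an equivariant Borel embedding into a compact metrizable flow [BK, Theorem 2.6.6]. Every non-zero $\sigma$-finite measure is equivalent to a probability measure. By the preceding paragraph, it therefore suffices to show that $\eta_n(m)\to0$ for every quasi-invariant probability measure $m$ on a compact metrizable flow.

The function $\lambda(g)=\|g_*m-m\|$ is a lower semicontinuous length function on $K$. The measures $g_*m$ lie in the separable space $L^1(m)$, so countably many translates of the closed set $\{\lambda\le\varepsilon\}$ cover $K$. By Baire's theorem, this set has non-empty interior. Thus $\{\lambda\le2\varepsilon\}$ is an identity neighbourhood, and $\eta_n(m)\le2\varepsilon$ for large $n$. ∎

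**Corollary 2.4.** *Suppose that the topology of $K$ is given by a single length function, and that every $\gamma\in\Gamma$ has $c$-cubes in $\Gamma$ for some $c$. Then $K$ is strongly whirly and inert.*

*Proof.* Here $\eta_n=\eta$ for all $n$, so Lemma 2.2(ii) gives (L).

For inertness, take a flow $Z$, an element $\gamma\in\Gamma$, continuous functions $\varphi_1,\dots,\varphi_r\colon Z\to[0,1]$, and $\varepsilon>0$. Approximate each $\varphi_j$ by $\psi_j$ as in (2.4). Summing Lemma 2.2(i) over $j$, with $N$ large, gives a point $z'=y(k)z$ with $|\psi_j(\gamma z')-\psi_j(z')|\le\varepsilon$ for all $j$. Then $|\varphi_j(\gamma z')-\varphi_j(z')|\le3\varepsilon$ for all $j$. By compactness, $\gamma$ has a fixed point.

The set of elements of $K$ that have a fixed point in $Z$ is closed, again by compactness. Hence it is all of $K$. ∎

## 3. Coherent functions of a Poisson process

Let $I=[0,1)$, and let $X$ be the set of non-empty finite subsets of $I$. Identify $X$ with $\bigsqcup_{j\ge1}\Delta_j$, where $\Delta_j=\{t_1<\dots<t_j\}\subset I^j$. Let $\nu$ be $e^{-1}$ times Lebesgue measure on each $\Delta_j$. Thus $\nu$ is the law of the Poisson process of intensity $1$, restricted to non-empty configurations. It is non-atomic and has total mass less than $1$.

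We need two facts. First, for Borel $E\subset X$,
$$\nu\{S:\text{some }T\subset S\text{ belongs to }E\}\le3\nu(E).\tag{3.1}$$
Indeed, the expected number of subsets of the Poisson process that lie in $E\cap\Delta_j$ is
$$\sum_{n\ge j}\frac{e^{-1}}{n!}\binom nj\,j!\,\operatorname{Leb}(E\cap\Delta_j)=\operatorname{Leb}(E\cap\Delta_j)=e\,\nu(E\cap\Delta_j).$$
Second,
$$\nu(E)=0\ \Longrightarrow\ S\cup T\notin E\ \text{ for }\nu\otimes\nu\text{-almost every }(S,T).\tag{3.2}$$
This holds because the union of two independent copies of the process is a Poisson process of intensity $2$, whose law has a Lebesgue density on each $\Delta_j$.

For a countable group $P$, let $L^0(X,P)$ be the group of Borel maps $X\to P$ modulo null sets. Put
$$|g|_0=\nu\{S:g(S)\ne1\},\qquad d(g,h)=|gh^{-1}|_0.$$
The metric $d$ is bi-invariant, complete and separable. Every convergent sequence has a subsequence that, at almost every $S$, is eventually equal to the limit.

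**Proposition 3.1.** *Let $P=\Lambda*F$, where $\Lambda$ is a countable group and $F$ is a countable free group. For $T\subset S$ in $X$, let $\rho_{S,T}$ be an endomorphism of $P$ that fixes $\Lambda$ pointwise. Let $C$ be the set of all $g\in L^0(X,P)$ such that, for almost every $S$,*
$$g(T)=\rho_{S,T}(g(S))\quad\text{for all non-empty }T\subset S.\tag{3.3}$$
*Then $C$ is a closed subgroup, and the following hold.*

*(i) Every amenable subgroup of $C$ is discrete, and is isomorphic to $\mathbb Z$, to $D_\infty$, or to a subgroup of $\Lambda$.*

*(ii) If $\Lambda$ is trivial, every finitely generated subgroup of $C$ is discrete and free.*

*Proof.* By (3.1), condition (3.3) does not depend on the representative of $g$ and passes to limits. So $C$ is a closed subgroup.

Let $B\le C$ be countable, and choose Borel representatives of its elements. For almost every $S$, evaluation at $S$ is a homomorphism $\operatorname{ev}_S\colon B\to P$. Call its image $B_S$. By (3.2), for almost every pair $(S,T)$, with $U=S\cup T$, we have
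$$\operatorname{ev}_S=\rho_{U,S}\circ\operatorname{ev}_U,\qquad\operatorname{ev}_T=\rho_{U,T}\circ\operatorname{ev}_U.$$
In particular, $\rho_{U,S}$ maps $B_U$ onto $B_S$. Also by (3.2), any property that $B_S$ has almost everywhere is shared by $B_U$ for almost every pair.

**Claim.** *Suppose that $\nu(E)>0$ and that $\rho_{U,S}$ is injective on $B_U$ for almost every $(S,T)\in E\times X$. Then $B$ is discrete, and $B\cong B_S$ for almost every $S\in E$.*

For such pairs we have $\ker\operatorname{ev}_S=\ker\operatorname{ev}_U\subset\ker\operatorname{ev}_T$. By Fubini's theorem, for almost every $S\in E$, every $b\in\ker\operatorname{ev}_S$ is trivial at almost every $T$. So $\operatorname{ev}_S$ is injective for almost every $S\in E$. It follows that $|b|_0\ge\nu(E)$ for all $b\ne1$ in $B$. This proves the claim.

*Proof of (ii).* Let $B$ be finitely generated. The groups $B_S$ are free of bounded rank. Let $r$ be the largest rank that occurs on a set of positive measure, and let $E$ be the set on which it occurs. For almost every $(S,T)\in E\times X$, the map $B_U\to B_S$ is a surjection from a free group of rank at most $r$ onto a free group of rank $r$. It is an isomorphism, since finitely generated free groups are Hopfian. Now apply the claim.

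*Proof of (i).* Let $A\le C$ be amenable, and let $B$ be a countable dense subgroup of $A$. We first show that $B_S$ is amenable for almost every $S$.

Since $A$ is amenable, it has a left-invariant mean $M$ on the bounded $d$-uniformly continuous functions. Suppose that $b_1,\dots,b_r\in B$ take constant values $p_1,\dots,p_r$ on a set $E'$ of positive measure. For $f\in\ell^\infty(P)$, the function
$$\tilde f(a)=\frac1{\nu(E')}\int_{E'}f(a(S))\,d\nu(S)$$
is bounded and Lipschitz on $A$. Then $f\mapsto M(\tilde f)$ is a mean on $P$ that is invariant under left translation by each $p_i$. Since $\langle p_1,\dots,p_r\rangle$ acts freely on $P$, this subgroup is amenable. There are only countably many tuples $(b_i,p_i)_{i\le r}$. So for almost every $S$, all finitely generated subgroups of $B_S$ are amenable, and hence so is $B_S$.

Call a subgroup of $P$ *elliptic* if it lies in a conjugate of $\Lambda$. The maps $\rho_{U,S}$ are injective on elliptic subgroups and send them to elliptic subgroups. By the Kurosh subgroup theorem, an amenable subgroup of $P$ that is not elliptic is isomorphic to $\mathbb Z$ or $D_\infty$.

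If $B_S$ is elliptic almost everywhere, the claim applies with $E=X$.

Otherwise, let $E$ be the set on which $B_S$ is not elliptic. For almost every $(S,T)\in E\times X$, the group $B_U$ is not elliptic either. So each of $B_U$ and $B_S$ is isomorphic to $\mathbb Z$ or $D_\infty$. Every proper quotient of these groups is finite, so the surjection $B_U\to B_S$ is injective, and the claim applies again.

In both cases $B$ is discrete and has one of the stated isomorphism types. Discrete subgroups are closed, so $A=B$. ∎

## 4. The group $G$

For $T\subset I$, let $F(T)\le F(I)$ be the free group on the set $T$. Let $r_T\colon F(I)\to F(T)$ be the retraction that deletes all letters outside $T$. Then $r_Tr_{T'}=r_{T\cap T'}$.

For $S\in X$, the *shape* of an element of $F(S)$ is the element of $F_\infty=\langle a_1,a_2,\dots\rangle$ obtained by replacing the $i$-th smallest point of $S$ by $a_i$.

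**Definition.** The group $G$ consists of the assignments $S\mapsto g(S)\in F(S)$ whose shape $\hat g(S)$ is a Borel function of $S$ and which satisfy, for almost every $S$,
$$r_T(g(S))=g(T)\quad\text{for all }T\subset S.\tag{4.1}$$
Here $g(\varnothing)=1$. Assignments that agree almost everywhere are identified, and multiplication is pointwise.

The map $g\mapsto\hat g$ identifies $G$ with the group $C$ of Proposition 3.1 for $\Lambda=1$ and $P=F_\infty$. Here $\rho_{S,T}$ sends $a_i$ to $a_j$ if the $i$-th point of $S$ is the $j$-th point of $T$, and sends every other generator to $1$. Thus $(G,d)$ is a Polish group. It is torsion-free, so Proposition 3.1 shows that $G$ satisfies (2) and (3) of Theorem A.

The group $G$ is contractible. Indeed, the formula $(h_tg)(S)=r_{[0,t)}(g(S))$ defines endomorphisms of $G$ with $h_0$ trivial and $h_1$ the identity, and
$$d(h_tg,h_sg')\le d(g,g')+|t-s|.$$

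Let $\mathcal D_n$ be the partition of $I$ into dyadic intervals of length $2^{-n}$. For a dyadic interval $J$, define $w_J\in G$ by
$$w_J(S)=\text{the product of the points of }S\cap J\text{ in increasing order}.$$
**In Sections 4 and 5, $\Gamma$ is the countable group generated by all the $w_J$.** Its elements, with their natural representatives, satisfy (4.1) for every $S$. Call $S$ *$n$-separated* if each interval of $\mathcal D_n$ contains at most one point of $S$.

**Lemma 4.1.** *The group $\Gamma$ is dense in $G$.*

*Proof.* Fix $g\in G$ and $n$. Choose independent uniformly distributed points $t_J\in J$ for $J\in\mathcal D_n$, and let $R$ be the set of these points. The law of $R$ is absolutely continuous with respect to $\nu$, so (4.1) holds at $R$ almost surely. Let $\gamma_R\in\Gamma$ be the image of $g(R)$ under the homomorphism $F(R)\to\Gamma$ given by $t_J\mapsto w_J$.

For an $n$-separated set $S$, put $S'=\{t_J:J\cap S\ne\varnothing\}$. Then $\gamma_R(S)$ has the same shape as $r_{S'}(g(R))=g(S')$. Consequently,
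$$\mathbb E\,d(\gamma_R,g)\le\nu\{S\text{ is not }n\text{-separated}\}+\int_{\{S\ n\text{-separated}\}}\mathbb P\bigl(\hat g(S')\ne\hat g(S)\bigr)\,d\nu(S).$$
The first term tends to $0$ as $n\to\infty$. For $n$-separated $S\in\Delta_j$, the point $S'$ is uniformly distributed in the dyadic cube of side $2^{-n}$ that contains $S$. By the Lebesgue density theorem, applied to the countably many level sets of $\hat g$, the integrand tends to $0$ almost everywhere. Dominated convergence completes the proof. ∎

**Lemma 4.2.** *Every $\gamma\in\Gamma$ has $4$-cubes in $(\Gamma,|\cdot|_0)$.*

*Proof.* **Step 1: filling.** We use the formula from J. C. Moore's proof that simplicial groups satisfy the Kan condition. Let $S=\{s_1<\dots<s_j\}$. Suppose that elements $u_T\in F(T)$ are given for $T\subsetneq S$, and that they are *compatible*, meaning that $r_{T'}(u_T)=u_{T'}$ for $T'\subset T$. Write $r_i=r_{S\setminus\{s_i\}}$ and $u_i=u_{S\setminus\{s_i\}}$. Define
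$$v_0=1,\qquad v_i=v_{i-1}\,r_i(v_{i-1})^{-1}\,u_i.$$
Then $r_i(v_i)=u_i$. If $l<i$ and $r_l(v_{i-1})=u_l$, then
$$r_l(v_i)=u_l\,r_i(u_l)^{-1}\,r_l(u_i)=u_l.$$
Hence the element $\operatorname{Fill}_S((u_T)_T):=v_j\in F(S)$ satisfies $r_T(v_j)=u_T$ for all $T\subsetneq S$.

**Step 2: an equivariant map.** For a Borel function $f\colon X\to\mathbb Z$, put $Y_f(\varnothing)=1$. By induction on $|S|$, define
$$Y_f(S)=\gamma(S)^{f(S)}\cdot\operatorname{Fill}_S\Bigl(\bigl(\gamma(T)^{-f(S)}\,Y_f(T)\bigr)_{T\subsetneq S}\Bigr).\tag{4.2}$$
If $Y_f$ satisfies (4.1) at all proper subsets of $S$, then the family in (4.2) is compatible, and Step 1 gives $r_T(Y_f(S))=Y_f(T)$. So the induction continues. The shape of $Y_f(S)$ is determined by $|S|$, the integers $f(T)$ and the shapes of the $\gamma(T)$ for $T\subset S$. It is therefore Borel, and $Y_f\in G$.

We claim that
$$Y_{f+1}=\gamma\,Y_f.$$
If this holds at all $T\subsetneq S$, then $\gamma(T)^{-f(S)-1}Y_{f+1}(T)=\gamma(T)^{-f(S)}Y_f(T)$. So the second factor in (4.2) is unchanged when $f$ is replaced by $f+1$, and the identity holds at $S$.

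Moreover, $Y_f(S)$ depends only on the values of $f$ at subsets of $S$. By (3.1),
$$d(Y_f,Y_{f'})\le3\,\nu\{f\ne f'\}.$$

**Step 3: cubes.** Partition $X$ into Borel sets $E_1,\dots,E_N$ of measure at most $1/N$. For $k\in\mathbb Z^N$, let $f_k$ be the function equal to $k_i$ on $E_i$. By Lemma 4.1, choose $y(k)\in\Gamma$ with $d(y(k),Y_{f_k})\le1/(2N)$. By Step 2 and the bi-invariance of $d$, conditions (C1) and (C2) hold with $c=4$. ∎

By Corollary 2.4, $G$ is strongly whirly and inert.

## 5. The group $H$

### 5.1. Definition and subgroups

For each $n$ we have $F(I)=\ast_{J\in\mathcal D_n}F(J)$. Let $\ell_n$ be the syllable length for this decomposition, that is, the word length with respect to the generating set $\bigcup_{J\in\mathcal D_n}F(J)$. Then $\ell_n\le\ell_{n+1}$, and $\ell_0$ is the indicator function of $F(I)\setminus\{1\}$. For $g\in G$, put
$$|g|_n=\int\ell_n(g(S))\,d\nu(S).$$
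For $n=0$ this agrees with the earlier definition. Let $V$ be the subgroup of $G$ on which all the $|\cdot|_n$ are finite. It contains $\Gamma$, because $\ell_n(w_J(S))\le|S|$.

For $h,u\in V$,
$$|huh^{-1}|_n\le|u|_n+2\int_{\{u\ne1\}}\ell_n(h(S))\,d\nu(S).$$
Since $\nu\{u\ne1\}\le|u|_n$, it follows that, for fixed $h$ and $n$,
$$|huh^{-1}|_n\to0\quad\text{as}\quad|u|_n\to0.\tag{5.1}$$
So the balls of the $|\cdot|_n$ form a neighbourhood base at $1$ for a group topology on $V$.

This topology is induced by the metric $\sum_n2^{-n}\min(1,|g^{-1}h|_n)$, which is complete. Indeed, a Cauchy sequence $(g_i)$ converges in $G$ to some $g$. Fatou's lemma, applied along an almost everywhere convergent subsequence, gives
$$|g_i^{-1}g|_n\le\sup_{j\ge i}|g_i^{-1}g_j|_n.$$
Thus $g\in V$ and $g_i\to g$ in $V$.

**Definition.** The group $H$ is the closure of $\Gamma$ in $V$.

It is a Polish group, and the inclusion $H\to G$ is continuous. An amenable subgroup of $H$ remains amenable in the coarser topology of $G$. A subgroup that is discrete in $G$ is discrete in $H$. So $H$ inherits (2) and (3) of Theorem A from $G$.

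### 5.2. Strong whirliness

**Lemma 5.1.** *For $J\in\mathcal D_n$, the element $w_J$ has $(12\cdot2^{-n})$-cubes in $(\Gamma,|\cdot|_n)$.*

*Proof.* Let $\alpha\colon I\to J$ be the increasing affine bijection, and use the same symbol for the induced isomorphism $F(I)\to F(J)$. Define
$$(\sigma\gamma)(S)=\alpha\bigl(\gamma(\alpha^{-1}(S\cap J))\bigr).$$
Then $\sigma$ is a homomorphism with $\sigma(w_{J'})=w_{\alpha(J')}$. It therefore maps $\Gamma$ into $\Gamma$, and $w_I$ to $w_J$.

Put $p=2^{-n}$. If $S$ is a Poisson process of intensity $1$, then $\alpha^{-1}(S\cap J)$ is a Poisson process of intensity $p$. Its law has Lebesgue density $e^{-p}p^j\le p$ on $\Delta_j$ for $j\ge1$, so on $X$ this law is at most $3p\,\nu$. The values of $\sigma\gamma$ lie in $F(J)$, where $\ell_n\le1$. Hence
$$|\sigma\gamma|_n\le3\cdot2^{-n}|\gamma|_0.$$
Now apply $\sigma$ to the $4$-cubes for $w_I$ given by Lemma 4.2. ∎

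**Proposition 5.2.** *The group $H$ is strongly whirly.*

*Proof.* We verify (L). Let $\Gamma$ act nonsingularly on $(Z,m)$ with $\eta_n(m)\to0$. Let $\psi$ be $L$-Lipschitz for $|\cdot|_{n_0}$. Then $\psi$ is $L$-Lipschitz for every $|\cdot|_n$ with $n\ge n_0$.

For $h,u\in\Gamma$ we have $\|u_*h_*m-h_*m\|=\|(h^{-1}uh)_*m-m\|$. So (5.1) gives $\eta_n(h_*m)=\eta_n(m)$.

Fix a dyadic interval $J$. For large $n$, write $w_J=w_{J_1}\cdots w_{J_r}$ with $J_i\in\mathcal D_n$ and $r\le2^n$. Put $h_i=w_{J_{i+1}}\cdots w_{J_r}$, with $h_r=1$. By Lemmas 2.2(ii) and 5.1,
$$\int|\psi(w_Jz)-\psi(z)|\,dm\le\sum_{i=1}^r\int|\psi(w_{J_i}z)-\psi(z)|\,d\bigl((h_i)_*m\bigr)\le12L\,\eta_n(m).$$
Letting $n\to\infty$ gives $\psi\circ w_J=\psi$ almost everywhere. The $w_J$ generate $\Gamma$ and the action is nonsingular, so (L) follows. ∎

### 5.3. A free flow

**Lemma 5.3.** *If $g\in G\setminus\{1\}$, then for all $S$ in a set of positive measure, $g(S)$ is not conjugate to any power of a single letter. (The zeroth power is included.)*

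*Proof.* Suppose otherwise. Write $g(\{t\})=t^{f(t)}$. By (4.1), for almost every $S$, the exponent sum of each $t\in S$ in $g(S)$ is $f(t)$.

A conjugate of a power of a letter has at most one non-zero exponent sum. Considering two-point sets shows that $f=0$ almost everywhere. By (3.1), all exponent sums of $g(S)$ then vanish for almost every $S$. Since $g(S)$ is conjugate to a power of a letter, it is trivial. This contradicts $g\ne1$. ∎

**Lemma 5.4.** *For every $g\in H\setminus\{1\}$ there are a function $\chi$ from $H$ to the unit circle, positive integers $n$ and $M$, and a constant $c$ such that, for all $u,h\in H$,*
$$|\chi(uh)-\chi(h)|\le c\,|u|_n\qquad\text{and}\qquad|\chi(g^Mh)-\chi(h)|\ge\sqrt2.$$

*Proof.* By Lemma 5.3, there are $n\ge1$ and a set $E$ of positive measure with the following two properties. All $S\in E$ are $n$-separated. On $E$, the shape $\hat g$ has a constant value $pvp^{-1}$, where $v\in F_\infty$ is cyclically reduced and involves at least two different generators.

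Let $s(y)$ be the number of maximal powers of single generators in the reduced word $y\in F_\infty$. For $S\in E$ and $h\in H$ we have $s(\hat h(S))=\ell_n(h(S))$.

We use Brooks's counting quasimorphism [Br]. Let $q(y)$ be the number of occurrences of $v$ in the reduced word $y$, minus the number of occurrences of $v^{-1}$. Overlapping occurrences are counted. Let $l$ be the length of $v$, and put $D=3l$. We record three properties.

**(a)** *We have $q(y^{-1})=-q(y)$ and $|q(yy')-q(y)-q(y')|\le D$.* The first assertion is clear. If the product $yy'$ has no cancellation, only occurrences crossing the junction contribute, and the error is at most $l$. In general, write $y=xz$, $y'=z^{-1}x'$ and $yy'=xx'$ without cancellation, and apply this bound three times.

**(b)** *We have $|q(y)|\le s(y)$.* An occurrence of $v$ in $y$ is determined by the position of its first change of generator, and the same holds for $v^{-1}$. So both counts lie between $0$ and $s(y)$. Together with (a), this gives
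$$|q(xy)-q(y)|\le(D+1)\,s(x)\quad\text{for all }x,y.$$

**(c)** *For $M\ge1$ we have $q(pv^Mp^{-1})\ge M-2D$.* Every subword of $v^M$ of length $l$ is a cyclic permutation of $v$. No non-trivial element of a free group is conjugate to its inverse, so $v^{-1}$ does not occur in $v^M$. Thus $q(v^M)\ge M$, and (a) gives the assertion.

By (b), we may define $Q\colon H\to\mathbb R$ by
$$Q(h)=\frac1{\nu(E)}\int_Eq(\hat h(S))\,d\nu(S).$$
By (a) and (b),
$$|Q(hh')-Q(h)-Q(h')|\le D,\qquad|Q(uh)-Q(h)|\le\frac{D+1}{\nu(E)}\,|u|_n.$$
Take $M=4D$ and $b=Q(g^M)$. By (c), $b\ge2D$. Hence $Q(g^Mh)-Q(h)\in[b/2,\,3b/2]$ for every $h\in H$. The function $\chi=\exp(i\pi Q/b)$ has both required properties. ∎

**Proposition 5.5.** *The group $H$ acts continuously and freely on a non-empty compact metrizable space.*

*Proof.* With the notation of Lemma 5.4, we have $|\chi(x^Mh)-\chi(g^Mh)|\le c\,|x^Mg^{-M}|_n$ for all $x,h\in H$. So $|\chi(x^Mh)-\chi(h)|\ge1$ for all $h\in H$ and all $x$ in some open neighbourhood $W$ of $g$. Countably many such neighbourhoods $W_j$, with associated data $(\chi_j,M_j)$, cover $H\setminus\{1\}$.

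Let $\mathcal A\subset\ell^\infty(H)$ be the unital $C^*$-algebra generated by the functions $h\mapsto\chi_j(ah)$, for all $j$ and all $a\in H$. These functions depend norm-continuously on $a$. Hence $\mathcal A$ is separable, and $H$ acts continuously on it by left translations.

The spectrum $Z$ of $\mathcal A$ is therefore a compact metrizable flow, and the natural equivariant map $H\to Z$ has dense image. By continuity,
$$|\chi_j(x^{M_j}z)-\chi_j(z)|\ge1\quad\text{for all }x\in W_j\text{ and }z\in Z.$$
So every $x\ne1$ has a power without fixed points in $Z$, and hence has no fixed point itself. ∎

## 6. The groups $K_\Lambda$

Let $\Lambda$ be a countable group. Let $P$ be the free product of $\Lambda$ with the free group on symbols $y_{N,k}$, where $N\ge1$ and $k\in\mathbb Z^N$. Let $P_N$ be the subgroup generated by $\Lambda$ and the $y_{N',k}$ with $N'\le N$.

Choose elements $g_N\in P_{N-1}$ such that every element of $P$ equals $g_N$ for infinitely many $N$. For example, take a sequence that lists each element of $P$ infinitely often, and replace its $N$-th term by $1$ whenever that term is not in $P_{N-1}$.

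For $S\in X$ and $N\ge1$, let $S_N$ be the non-empty set of indices $i$ such that $S$ meets $[\frac{i-1}N,\frac iN)$. Let $p=\min S_N$. For $k\in\mathbb Z^N$, define $k^S\in\mathbb Z^N$ by
$$k^S_i=k_i-k_p\quad(i\in S_N),\qquad k_i^S=0\quad(i\notin S_N).$$
Define an endomorphism $\rho_S$ of $P$, recursively on the subgroups $P_N$, by
$$\rho_S|_\Lambda=\mathrm{id},\qquad\rho_S(y_{N,k})=\rho_S(g_N)^{k_p}\,y_{N,k^S}.$$

We claim that $\rho_T\rho_S=\rho_T$ whenever $T\subset S$ in $X$. This holds on $P_0=\Lambda$. Suppose that it holds on $P_{N-1}$, and let $p'=\min T_N$. Since $T_N\subset S_N$, we have $(k^S)^T=k^T$, and so
$$\rho_T\rho_S(y_{N,k})=\rho_T(g_N)^{k_p}\,\rho_T(g_N)^{k_{p'}-k_p}\,y_{N,k^T}=\rho_T(y_{N,k}).$$
This proves the claim.

Define a homomorphism $\iota\colon P\to L^0(X,P)$ by $\iota(x)(S)=\rho_S(x)$. For $x\in P_N$, this function depends only on $S_1,\dots,S_N$, so it is Borel. Let $K_\Lambda$ be the closure of $\iota(P)$. It contains $\Lambda$ as a discrete group of constant functions. It is infinite, since it also contains the constant function $y_{1,0}$.

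By the claim, $K_\Lambda$ lies in the group $C$ of Proposition 3.1 for $\rho_{S,T}=\rho_T$. So its amenable subgroups are as stated in Theorem C.

Since $(k+\mathbf 1)^S=k^S$, we have
$$\iota(y_{N,k+\mathbf 1})=\iota(g_N)\,\iota(y_{N,k}).$$
Moreover, $\rho_S(y_{N,k})$ depends only on the coordinates $k_i$ with $i\in S_N$. Changing one coordinate of $k$ therefore changes $\iota(y_{N,k})$ on a set of measure at most $1/N$. Thus every element of $\iota(P)$ has $1$-cubes in $\iota(P)$. By Corollary 2.4, $K_\Lambda$ is strongly whirly and inert.

## 7. Embedding into $\operatorname{Aut}(\Omega,\mu)$

We use the following result, which is proved with Gaussian near-actions.

**Theorem** ([HS, Theorem 1.3]). *Suppose that a second-countable topological group embeds topologically into the unitary group of a Hilbert space with the strong operator topology. Then it embeds topologically into $\operatorname{Aut}(\Omega',\mu')$, for some standard probability space $(\Omega',\mu')$, in such a way that the induced near-action is ergodic.*

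*Proof of Theorems A, B and C.* Let $K$ be one of $H$, $G$ and $K_\Lambda$. The intrinsic properties of these groups were proved in Sections 4–6. We now check that $K$ satisfies the hypothesis of the theorem above. The facts about kernels that we use are in [BHV, Appendix C].

The discrete metric on any set is conditionally of negative type. Integrating over $X$ shows that $|\cdot|_0$ is conditionally of negative type on $G$ and on $K_\Lambda$.

For $H$, consider the Bass–Serre tree whose vertices are the elements $x\in F(I)$ and the cosets $xF(J)$ for $J\in\mathcal D_n$, with $x$ joined to each $xF(J)$. The distance between $x$ and $x'$ in this tree is $2\ell_n(x^{-1}x')$. Tree metrics are conditionally of negative type. After integration, so is each $|\cdot|_n$ on $H$.

By Schoenberg's theorem, the continuous functions $e^{-|\cdot|_n}$ are of positive type. (For $G$ and $K_\Lambda$ we use only $n=0$.) Their GNS representations $(\pi_n,\xi_n)$ are strongly continuous and satisfy
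$$\|\pi_n(g)\xi_n-\xi_n\|^2=2-2e^{-|g|_n}.$$
Hence $\bigoplus_n\pi_n$ is a topological embedding of $K$ into a unitary group.

We therefore obtain a topological embedding $K\to\operatorname{Aut}(\Omega',\mu')$ with ergodic near-action. If $\mu'$ had an atom, ergodicity would force it to be carried by finitely many atoms. This is impossible because $K$ is infinite. So $(\Omega',\mu')\cong(\Omega,\mu)$. The image of $K$ is closed because it is Polish, and its near-action is whirly by (W1).

It remains to prove the last sentence of Theorem C. For a set $\Pi$ of odd primes, take $\Lambda=\ast_{p\in\Pi}\,\mathbb Z/p\mathbb Z$. By the Kurosh subgroup theorem, the amenable subgroups of $\Lambda$ are cyclic. Every finite subgroup of $K_\Lambda$ embeds in $\Lambda$, so $K_\Lambda$ has an element of prime order $p$ exactly when $p\in\Pi$. In particular, $K_\Lambda$ does not contain $D_\infty$, and so all its amenable subgroups are discrete and cyclic. Different sets $\Pi$ give non-isomorphic groups. ∎
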